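\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title[Dirichlet problem in the full range of ellipticity]
{The Dirichlet problem for a class of Hessian quotient equations in the full range of ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for
$(\sigma_k/\sigma_l)^{1/(k-l)}(\tau(\Delta u)g-\nabla^2u)=\psi(x,u,\nabla u)$
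on a compact Riemannian manifold with arbitrary smooth boundary, for all $0\le l<k\le n$ with $k\geq2$ and in the whole elliptic range $\tau\ge k/n$. If $\psi>0$ grows at most quadratically in the gradient, a subsolution yields a smooth solution, except possibly when $\tau=k/n$ and $l=k-1$. In that case the conclusion holds if $\psi$ is convex in the gradient, and it fails on small balls for every nonconvex $\psi$ which is nondecreasing in $u$. Existence requires no monotonicity in $u$. When $\tau(n-3)\ge1$, quadratic growth cannot be replaced by any higher power.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\ol M=M\cup\partial M$ is a compact connected manifold of dimension $n\ge3$ with nonempty smooth boundary, and $g$ is a Riemannian metric on $\ol M$. We are concerned with the problem
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
&\Big(\frac{\sigma_k}{\sigma_l}\Big)^{\frac1{k-l}}(\lambda[U])=\psi(x,u,\nabla u)&&\text{in }M,\\
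&u=\varphi&&\text{on }\partial M.
\end{aligned}
\right.
\end{equation}
Here $\lambda[U]$ is the vector of eigenvalues of $U=\tau(\Delta u)g-\nabla^2u$, the functions $\varphi$ and $\psi=\psi(x,z,p)$ are smooth, $\psi>0$, and
\begin{equation}\label{range}
2\le k\le n,\qquad 0\le l<k,\qquad \tau\ge k/n .
\end{equation}
Ellipticity is lost when $\tau$ drops below $k/n$; see Remark \ref{rem-tau}.

For $k=n$, $l=0$ and $\tau=1$, equation \eqref{Eq} is the Monge-Amp\`ere equation for the $(n-1)$-plurisubharmonic functions of Harvey-Lawson \cite{HL}. Its complex version was treated by Tosatti-Weinkove \cite{TW} and is tied to the Gauduchon conjecture \cite{STW}. Building on work of Chu-Jiao \cite{CJ}, Chen-Tu-Xiang \cite{CTX} solved \eqref{Eq} in the presence of a subsolution when $\tau\ge1$, $l\le k-2$ and $\psi_z>0$, with estimates that involve the global $C^1$ norm of $\psi$. We ask whether a subsolution suffices in the whole range \eqref{range}, and for which $\psi$.

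\begin{definition}
A $C^2$ function $u$ is \emph{admissible} if at every point $\lambda[U]$ lies in
$$\Gamma_k=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.$$
A \emph{subsolution} of \eqref{Eq} is an admissible $\ul u\in C^2(\ol M)$ with $\ul u=\varphi$ on $\partial M$ and
$(\sigma_k/\sigma_l)^{\frac1{k-l}}(\lambda[\ul U])\ge\psi(x,\ul u,\nabla\ul u)$ in $M$, where $\ul U=\tau(\Delta\ul u)g-\nabla^2\ul u$. The triple $(k,l,\tau)$ is \emph{critical} if $\tau=k/n$ and $l=k-1$.
\end{definition}

The answer is governed by the condition
\begin{equation}\label{H}
\text{$(k,l,\tau)$ is not critical, or $\psi(x,z,p)$ is convex in $p$.}
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{range} and \eqref{H}, and let $\ul u$ be a subsolution. Suppose that for $\min\ul u\le z\le\max\varphi$ we have
\begin{equation}\label{growth}
\psi(x,z,p)\le h(|p|),\qquad\text{where }\int_1^\infty\frac{s\,ds}{h(s)}=\infty
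\end{equation}
and $h$ is continuous with $h(s)\ge1+s$. Then \eqref{Eq} has an admissible solution $u\in C^\infty(\ol M)$ with $u\ge\ul u$. If $\psi_z\ge0$, it is the only admissible solution in $C^2(\ol M)$.
\end{theorem}

Condition \eqref{growth} is the classical Bernstein-Nagumo condition. It allows $h(s)=C(1+s^2)$ and places no restriction on the derivatives of $\psi$. It enters only in the gradient bound, and the second order estimate holds without it.

\begin{theorem}\label{main-1}
Assume \eqref{range} and \eqref{H}. Let $\ul u$ be a subsolution and let $u\in C^4(\ol M)$ be an admissible solution of \eqref{Eq} with $u\ge\ul u$. Then
$$\sup_{\ol M}|\nabla^2u|\le C.$$
The constant depends only on $(\ol M,g)$, $k,l,\tau,\varphi,\ul u$, $\|u\|_{C^1}$, and on $\inf\psi$ and $\|\psi\|_{C^3}$ taken over a compact set determined by these data.
\end{theorem}

Away from the endpoint $\tau=k/n$, the subsolution can often be dispensed with. The next statement covers all $\tau\ge1$ except $(k,\tau)=(n,1)$.

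\begin{corollary}\label{cor}
Assume \eqref{range} with $\tau>k/n$. If $\psi\le C_0(1+|p|)$ for $z\le\max\varphi$, then \eqref{Eq} has an admissible solution in $C^\infty(\ol M)$.
\end{corollary}

Neither \eqref{H} nor \eqref{growth} can be omitted from Theorem \ref{main}. In the critical case, any failure of convexity is an obstruction.

\begin{theorem}\label{sharp-1}
Let $(k,l,\tau)$ be critical and $\psi_z\ge0$. Suppose that $\psi(x_0,z_0,\cdot)$ is not convex for some $x_0\in M$ and $z_0\in\mathbb R$. Then on every sufficiently small geodesic ball $B$ centered at $x_0$ there are smooth boundary values for which \eqref{Eq} has a smooth subsolution, but no admissible solution in $C^2(B)\cap C^0(\ol B)$.
\end{theorem}

Thus, for $\psi$ with $\psi_z\ge0$ and at most quadratic growth, \eqref{H} is necessary and sufficient for a subsolution to imply solvability on all smooth subdomains and for all smooth boundary values.

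\begin{theorem}\label{sharp-2}
Assume \eqref{range}. Let $\alpha\in(0,1)$ satisfy $\tau(n-3+2\alpha)>1$, and put $\gamma=2+\frac{\alpha}{1-\alpha}$. On the unit ball $B\subset\mathbb R^n$ there are smooth $\varphi$ and $\psi$, with $\psi$ convex in $p$ and
$$0<\psi\le C(1+|p|^\gamma),\qquad\psi_z>0,$$
for which \eqref{Eq} has a smooth subsolution, but no admissible solution in $C^2(B)\cap C^0(\ol B)$.
\end{theorem}

Such an $\alpha$ always exists, so some restriction on $\psi$ for large $p$ is always needed. This applies also to \cite[Theorem 1.2]{CTX}, where the restriction is implicit in the constants. If $\tau(n-3)\ge1$, then every $\gamma>2$ occurs and the exponent $2$ is optimal. This includes all $n\ge6$, and all $n\ge4$ when $\tau\ge1$. We do not determine the optimal exponent in the remaining low-dimensional cases.

Let us compare these results with earlier work. For $\psi=\psi(x)$, the Dirichlet problem for concave Hessian equations goes back to Caffarelli-Nirenberg-Spruck \cite{CNS}, Trudinger \cite{Tr} and Guan \cite{G99,G14,G23}. Guan-Jiao \cite{GJ} obtained second order estimates for a general class of operators when $\psi$ is convex in $p$ and $\psi_z\le0$. Guan-Ren-Wang \cite{GRW} removed the convexity for $\sigma_2$ and showed that it cannot be removed for curvature quotients; see \cite{RWY} for recent results on $\sigma_k$. When $k=2$ and $\tau=2/n$, the operators in \eqref{Eq} are exactly $\sigma_2^{1/2}(\nabla^2u)$ and $(\sigma_2/\sigma_1)(\nabla^2u)$. So the endpoint equations, which are not uniformly elliptic, connect the quadratic Hessian equation with the $(n-1)$ Monge-Amp\`ere equation.

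For \eqref{Eq} itself, the case $\tau=1$, $l=0$ was studied further by Jiao-Liu \cite{JL}. The closest existence theorem is that of Li-Liu \cite{LL}, proved for the more general sum Hessian quotients. It covers $\tau\ge1$ and $(k,l)\ne(n,n-1)$, assuming $\psi_z>0$ and a subquadratic condition on the first derivatives of $\psi$. For the critical triple $(n,n-1,1)$ in $\mathbb R^n$, Xiang-Xiong \cite{XX} proved an interior Hessian estimate for convex $\psi$, and gave one nonconvex $\psi$ for which that estimate fails; see also Fung \cite{Fu}. The same operators occur in conformal geometry, and in that setting their uniform ellipticity for $\tau>k/n$ is due to Yuan \cite{Yu}.

Our gradient bound uses the two-point method of Ishii-Lions \cite{IL}. The maximum principle computation for the Hessian follows \cite{CJ,CTX}, and the boundary estimates use devices from \cite{G99,G14,Tr}. The main new step concerns the critical case. There $\ul u-u$ need not be a subsolution of the linearized equation if $\psi_z>0$, and we replace $\ul u$ by an average of $u$ itself over many scales (Lemma \ref{average}). A comparison function depending on $u$ also appears in \cite{XX}, where it solves an auxiliary Dirichlet problem. The singularity in Theorem \ref{sharp-1} is of Heinz-Lewy type \cite{Sc}, and the statement is in the spirit of Loeper's theorem \cite{Lo} on the necessity of the Ma-Trudinger-Wang condition.

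Section 2 collects the algebraic properties of the operator, and Section 3 contains the gradient bound. Theorems \ref{main} and \ref{main-1} and Corollary \ref{cor} are proved in Section 4, and Theorems \ref{sharp-1} and \ref{sharp-2} in Section 5.

\section{Preliminaries}

For a symmetric $n\times n$ matrix $A$, set $T(A)=\tau(\tr A)I-A$ and
$$\cC=\{A:\lambda[T(A)]\in\Gamma_k\},\qquad
Q(A)=\Big(\frac{\sigma_k}{\sigma_l}\Big)^{\frac1{k-l}}(\lambda[T(A)]).$$
The equation then reads $Q(\nabla^2u)=\psi$. We write $Q^{ij}$ and $Q^{ij,rs}$ for the derivatives of $Q$, and $\cT=\sum_iQ^{ii}$. The eigenvalues of $A$ are $\lambda_1\ge\dots\ge\lambda_n$, and $q_1,\dots,q_n$ are the corresponding eigenvalues of $(Q^{ij})$. For a unit vector $\nu$, put $P_\nu=I-\nu\otimes\nu$ and $\tr_{\nu^\perp}A=\tr A-A(\nu,\nu)$.

\begin{proposition}\label{basic}
The set $\cC$ is an open convex cone containing $I$. On $\cC$ the function $Q$ is positive, concave and homogeneous of degree one, and it extends continuously by $0$ to $\partial\cC$. At $A\in\cC$ we have:

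(1) $Q^{ij}A_{ij}=Q(A)$, and $Q^{ij}B_{ij}\ge Q(B)$ for $B\in\ol\cC$. In particular $\cT\ge Q(I)>0$.

(2) $|A|\le C\tr A\le Cn\lambda_1$.

(3) $q_1\le\dots\le q_n$. If $A$ is diagonal and $\lambda_1>\lambda_2$, then for all symmetric $B$,
$$-Q^{ij,rs}B_{ij}B_{rs}\ge2\sum_{i\ge2}\frac{q_i-q_1}{\lambda_1-\lambda_i}B_{1i}^2 .$$
\end{proposition}

\begin{proof}
The first assertions are standard properties of $\Gamma_k$ and of Hessian quotients \cite{CNS,Tr}, composed with the linear map $T$. They imply (1). Since $\sigma_2(T(A))>0$, we have $|T(A)|<\tr T(A)=(n\tau-1)\tr A$, which gives (2). Part (3) holds for every concave symmetric function of the eigenvalues, by the usual formula for its second derivative.
\end{proof}

For $A=a\,\nu\otimes\nu+bP_\nu$ and $t=\tr A$, a direct calculation gives
\begin{equation}\label{axial}
\sigma_j(T(A))=\binom nj(\tau t-b)^{j-1}\Big[\Big(\tau-\frac jn\Big)t+(j-1)b\Big],\qquad 1\le j\le n.
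\end{equation}
Taking $b=0$, we see that $\nu\otimes\nu\in\cC$ if $\tau>k/n$. To describe the endpoint, write
$$Q^{k-l}=GS,\qquad G=\frac{\sigma_k}{\sigma_{k-1}}\circ T,\qquad S=\frac{\sigma_{k-1}}{\sigma_l}\circ T,$$
and put $c_0=(n-k+1)(k-1)/(n-1)$. For a critical triple, $Q=G$.

\begin{proposition}\label{end}
Let $\tau=k/n$ and $|\nu|=1$.

(1) Near $\nu\otimes\nu$ the functions $G$ and $S$ are smooth, $S>0$, and $\cC=\{G>0\}$. Moreover $G(\nu\otimes\nu)=0$ and $DG(\nu\otimes\nu)=c_0P_\nu$.

(2) As $t\to+\infty$, uniformly for $A$ in a bounded set,
$$G(A+t\nu\otimes\nu)=c_0\tr_{\nu^\perp}A+O(t^{-1}),\qquad S(A+t\nu\otimes\nu)\ge ct^{k-l-1}.$$

(3) For all $A\in\cC$,
$$c_0\tr_{\nu^\perp}A-G(A)\ge c\,\frac{G(A)^2}{\tr A}>0.$$

(4) There is $\delta_0\in(0,\frac14]$ such that, if $A\in\cC$ is diagonal and $|\lambda_i|\le\delta\lambda_1$ for all $i\ge2$ with $\delta\le\delta_0$, then
$$\cT\ge\frac{c\lambda_1}{Q(A)}\ \text{ if }l\le k-2,\qquad
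|(Q^{ij})-c_0P_{e_1}|\le C\delta\ \text{ if }l=k-1.$$
\end{proposition}

\begin{proof}
By \eqref{axial}, $\sigma_j(T(\nu\otimes\nu))$ is positive for $j<k$ and zero for $j=k$. Also
\begin{equation}\label{Gaxial}
G(a\,\nu\otimes\nu+bP_\nu)=(n-1)c_0\,b\Big[1-\frac{n(k-1)^2}{k}\cdot\frac{b}{t+n(k-2)b}\Big].
\end{equation}
By invariance under the orthogonal group of $\nu^\perp$, the matrix $DG(\nu\otimes\nu)$ is a combination of $\nu\otimes\nu$ and $P_\nu$. The coefficients are $0$ and $c_0$ by \eqref{Gaxial}. This proves (1), and (2) follows by homogeneity.

For (3), average $A$ over the same group. The result is a matrix $\bar A=a\,\nu\otimes\nu+bP_\nu\in\cC$ with trace $t=\tr A$ and with $(n-1)b=\tr_{\nu^\perp}A$. By concavity $G(A)\le G(\bar A)$. Any $n-1$ entries of a vector in $\Gamma_2$ have positive sum, so $b<\tau t$. Then \eqref{axial} with $j=k$ gives $b>0$. Now \eqref{Gaxial} yields $(n-1)c_0b-G(\bar A)\ge cb^2/t$, which implies (3).

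The case $l=k-1$ of (4) follows from (1), since $DG$ is homogeneous of degree zero. In general, $(k-l)Q^{k-l-1}\cT=\tr D(GS)$. The right side is homogeneous of degree $k-l-1$ and is positive at $e_1\otimes e_1$. Hence $\cT\ge c(\lambda_1/Q)^{k-l-1}$ if $\delta_0$ is small. Since $Q(A)\le C|A|\le C\lambda_1$, the claim follows.
\end{proof}

In particular $\ol\cC$ contains all nonnegative matrices whenever $\tau\ge k/n$. Moreover, if the triple is not critical, then
\begin{equation}\label{unbounded}
Q(A+t\nu\otimes\nu)\to\infty\quad\text{as }t\to\infty,
\end{equation}
uniformly for $|\nu|=1$ and $A$ in a compact subset of $\cC$. Part (1) of the next proposition is an instance of partial uniform ellipticity; compare \cite{Yu}.

\begin{proposition}\label{elliptic}
There is $\theta=\theta(n,k,\tau)>0$ such that the following hold at every $A\in\cC$.

(1) $q_1>0$, and $q_i\ge\theta\cT$ for $i\ge2$. If $\tau>k/n$, then also $q_1\ge\theta\cT$.

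(2) If $|\xi|=1$ and $A(\xi,\xi)\le0$, then $Q^{ij}\xi_i\xi_j\ge2\theta\cT$.
\end{proposition}

\begin{proof}
Take $A$ diagonal. The function $t\mapsto Q(A+te_1\otimes e_1)$ is positive, concave, nondecreasing and analytic on an interval $(t_0,\infty)$ with $t_0$ finite, and it tends to $0$ at $t_0$. If its derivative vanished somewhere, it would be constant. Thus $q_1>0$.

The matrix $e_1\otimes e_1+\epsilon e_2\otimes e_2$ lies in $\cC$ for small $\epsilon>0$; at the endpoint this is Proposition \ref{end}(1). Hence $B=e_1\otimes e_1+e_2\otimes e_2\in\cC$, and $B-2\theta I\in\cC$ for small $\theta$. Proposition \ref{basic}(1) gives $2q_2\ge q_1+q_2\ge2\theta\cT$. If $\tau>k/n$, the same argument applies to $B=e_1\otimes e_1$.

In (2), Proposition \ref{basic}(2) gives $0\ge\lambda_1\xi_1^2-C\lambda_1(1-\xi_1^2)$. Thus $1-\xi_1^2\ge1/(1+C)$, and the claim follows from (1) after decreasing $\theta$.
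\end{proof}

\begin{remark}\label{rem-tau}
If $1/n<\tau<k/n$, then $I\in\cC$, but $\nu\otimes\nu\notin\ol\cC$ by \eqref{axial}. So $Q(I+t\nu\otimes\nu)$ reaches $0$ at a finite $t>0$. Since $\cT>0$, the matrix $(Q^{ij})$ is indefinite somewhere in $\cC$.
\end{remark}

We regard $\ol M$ as a domain in a closed Riemannian manifold, and fix $r_0\in(0,1]$ smaller than the injectivity radius of that manifold. We extend $\varphi$ to a harmonic function on $M$. Subscripts on functions denote covariant derivatives in an orthonormal frame. The letters $c$ and $C$ denote positive constants depending only on the data of the estimate being proved.

\section{$C^1$ Estimates}

Admissible functions are subharmonic by Proposition \ref{basic}(2). Hence an admissible solution $u\ge\ul u$ of \eqref{Eq} satisfies
\begin{equation}\label{C0}
\ul u\le u\le\varphi\quad\text{in }\ol M,\qquad\text{with equality on }\partial M.
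\end{equation}
The following lemma takes the place of uniform ellipticity in the two-point argument.

\begin{lemma}\label{push}
If $X\in\cC$, $|e|=1$ and $X(e,e)\le-s<0$, then $X+s(e\otimes e-\theta I)\in\cC$ and
$$Q\big(X+s(e\otimes e-\theta I)\big)\ge\theta Q(I)s.$$
\end{lemma}

\begin{proof}
For $0\le t\le s$, the matrix $X_t=X+t(e\otimes e-\theta I)$ satisfies $X_t(e,e)\le0$. As long as $X_t\in\cC$, Proposition \ref{elliptic}(2) gives $\frac d{dt}Q(X_t)\ge\theta\cT\ge\theta Q(I)$. Since $Q=0$ on $\partial\cC$, the path stays in $\cC$. Integration proves the inequality.
\end{proof}

\begin{theorem}\label{C1}
Let $u\in C^2(\ol M)$ be admissible and satisfy \eqref{C0} and $Q(\nabla^2u)\le h(|\nabla u|)$, with $h$ as in Theorem \ref{main}. Then $|\nabla u|\le C$, where $C$ depends only on $(\ol M,g)$, $k,l,\tau,h$, $\|\ul u\|_{C^1}$ and $\|\varphi\|_{C^1(\ol M)}$.
\end{theorem}

\begin{proof}
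By \eqref{C0}, there is $L_0$ such that $u(x)-u(y)\le L_0\operatorname{dist}(x,y)$ whenever $x$ or $y$ lies on $\partial M$. Put $M_0=1+\max\varphi-\min\ul u$ and $L_1=\max\{L_0,M_0/r_0\}$. For a constant $K$ to be fixed below, define $L_2$ by
$$\int_{L_1}^{L_2}\frac{s\,ds}{Kh(s)}=M_0.$$
Let $\omega$ solve $\omega''=-Kh(\omega')$ with $\omega(0)=0$ and $\omega'(0)=L_2$, up to the point $r_1$ where $\omega'(r_1)=L_1$. Then $\omega(r_1)=M_0$, and so $r_1\le r_0$. It is enough to prove
$$u(x)-u(y)-\omega(\operatorname{dist}(x,y))\le0\quad\text{whenever }\operatorname{dist}(x,y)\le r_1,$$
because this gives $|\nabla u|\le L_2$.

Suppose that the left side has a positive maximum at $(x,y)$. Then $x,y\in M$ and $\ell=\operatorname{dist}(x,y)\in(0,r_1)$. We identify tangent spaces by parallel transport along the minimizing geodesic from $y$ to $x$, and call its unit tangent $e$. Write $X=\nabla^2u(x)$, $Y=\nabla^2u(y)$ and $s=-\omega''(\ell)$. We have $|\nabla u(y)|=\omega'(\ell)$. Moving $x$ along the geodesic gives $X(e,e)\le-s$.

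Let $R=I-2e\otimes e$. For a vector $\xi$, apply the first and second variation formulas to the field $\xi-2(t/\ell)\langle\xi,e\rangle e$, $0\le t\le\ell$. Its normal part is parallel, so
$$\operatorname{dist}\big(\exp_x(\epsilon R\xi),\exp_y(\epsilon\xi)\big)\le\ell-2\epsilon\langle\xi,e\rangle+C\ell\epsilon^2|\xi|^2+o(\epsilon^2),$$
where $C$ depends only on the curvature. Maximality now implies
$$Y\ge RXR+4s\,e\otimes e-2C\ell\,\omega'(\ell)I .$$
Since $s=Kh(\omega'(\ell))\ge K\omega'(\ell)$, we get $Y\ge RXR+s(e\otimes e-\theta I)$ once $K\theta\ge2C$. Lemma \ref{push} applies to $RXR$ and gives
$$h(\omega'(\ell))\ge Q(Y)\ge\theta Q(I)Kh(\omega'(\ell)).$$
This is a contradiction if we also take $K>1/(\theta Q(I))$.
\end{proof}

\section{Global Estimates for second derivatives}

Until Theorem \ref{main-1} is proved, we work under its hypotheses. The derivatives of $Q$ and $\psi$ are evaluated along $u$, and
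$$L=Q^{ij}\nabla_{ij}-\psi_{p_i}\nabla_i .$$
Since $\cT\ge Q(I)$, bounded terms can be absorbed in $C\cT$. Differentiating the equation and commuting derivatives, we have
\begin{equation}\label{once}
|Q^{ij}u_{mij}-\psi_{p_i}u_{mi}|\le C\cT,\qquad1\le m\le n.
\end{equation}
Our first aim is the reduction to the boundary.

\begin{theorem}\label{C2-0}
We have $\sup_M|\nabla^2u|\le C(1+\sup_{\partial M}|\nabla^2u|)$.
\end{theorem}

Two lemmas prepare the proof. The first is a barrier of the type used in \cite{G99}. Let $d$ be the distance to $\partial M$.

\begin{lemma}\label{barrier}
There are uniform constants $N,d_0>0$ such that $v=u-\ul u+Nd_0d-\frac N2d^2$ satisfies
$$Lv\le-c\cT,\qquad\tfrac12Nd_0d\le v\le Cd\qquad\text{in }\{d\le d_0\}.$$
\end{lemma}

\begin{proof}
We claim that there are $\epsilon,N>0$ such that, near $\partial M$,
\begin{equation}\label{claim}
Q(\nabla^2\ul u-\epsilon g+N\nabla d\otimes\nabla d)\ge\psi+\psi_{p_i}(\ul u-u)_i-Cd.
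\end{equation}
Take $\epsilon$ so small that $\nabla^2\ul u-\epsilon g\in\cC$ on $\ol M$. If the triple is not critical, \eqref{claim} holds for large $N$ by \eqref{unbounded}. If it is critical, take $N=1$. By strict ellipticity and compactness, the left side is at least $Q(\nabla^2\ul u)$ when $\epsilon$ is small. By \eqref{C0},
$$Q(\nabla^2\ul u)\ge\psi(x,\ul u,\nabla\ul u)\ge\psi(x,u,\nabla\ul u)-Cd,$$
and \eqref{claim} follows from the convexity of $\psi$.

Proposition \ref{basic}(1) and \eqref{claim} give
\begin{align*}
Lv&=\psi+\psi_{p_i}(\ul u-u)_i-Q^{ij}(\ul u_{ij}+Nd_id_j)+N(d_0-d)Ld\\
&\le-\epsilon\cT+C(1+N)d_0\cT.
\end{align*}
We choose $d_0$ small. The bounds on $v$ follow from \eqref{C0}.
\end{proof}

In the critical case, the linearized operator approaches $c_0\tr_{\nu^\perp}\nabla^2$ when one eigenvalue dominates. The second lemma produces a strict subsolution for all of these limiting operators at once.

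\begin{lemma}\label{average}
Let the triple be critical. For every sufficiently small $r>0$ there is a smooth function $w$ on $\{d>r\}$ with $|w-u|\le Cr$, $\|w\|_{C^2}\le C_r$ and
\begin{equation}\label{strict}
c_0\tr_{\nu^\perp}\nabla^2w\ge\psi(x,u,\nabla w)+c_r\quad\text{for all unit vectors }\nu.
\end{equation}
The constants $C_r,c_r>0$ depend only on $r$ and the data of Theorem \ref{main-1}. The constant $C$ and the required smallness of $r$ depend only on those data.
\end{lemma}

\begin{proof}
Let $r\le r_0$, and let $\eta\in C_c^\infty((0,r))$ be nonzero with $0\le\eta\le1$ and $\int|\eta'|\le2$. Put
$$Z=\int_0^r\frac{\eta(t)}{t^2}\,dt,\qquad\Lambda=\int_0^r\frac{\eta(t)}t\,dt.$$
For fixed $r$, we can make $\Lambda$ as large as we wish. Let $d\xi$ be the invariant probability measure on the unit sphere of $T_xM$. Then $d\mu=Z^{-1}\eta(t)t^{-2}dt\,d\xi$ is a probability measure, and we define
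$$w(x)=\int u(y)\,d\mu,\qquad y=\exp_x(t\xi).$$
Clearly $|w-u|\le Cr$. Since $w$ is the integral of $u$ against a smooth kernel, $\|w\|_{C^2}\le C(\eta)\|u\|_{C^0}$. In the rest of the proof, $c$ and $C$ are independent of $r$ and $\eta$. Fix $x$ and a unit vector $\nu\in T_xM$.

\emph{Derivatives of $w$.} Let $\Pi$ be parallel transport from $x$ to $y$. Move $x$ along the geodesic with unit initial velocity $X$, and transport $\xi$ in parallel; this preserves $d\xi$. The initial velocity of $y$ is the value at $t$ of the Jacobi field with $J(0)=X$ and $J'(0)=0$, so it equals $\Pi X+O(t^2)$. The covariant acceleration of $y$ is smooth in all variables and vanishes for $t=0$, so it is $O(t)$. Using $|\nabla^2u|\le C\Delta u$, we obtain
\begin{gather}
\Big|\nabla w(x)-\int\Pi^{-1}\nabla u(y)\,d\mu\Big|\le C\int t\,d\mu=\frac{C\Lambda}Z,\label{w1}\\
\tr_{\nu^\perp}\nabla^2w(x)\ge\int\big(\tr_{(\Pi\nu)^\perp}\nabla^2u(y)-Ct-Ct^2\Delta u(y)\big)\,d\mu.\label{w2}
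\end{gather}
Let $\rho=\operatorname{dist}(x,\cdot)$. Since $\Delta u>0$ and $|\nabla u|\le C$, an integration by parts gives
\begin{equation}\label{w3}
Z\int t^2\Delta u(y)\,d\mu\le C\int_M\eta(\rho)\rho^{1-n}\Delta u\,dV\le C(1+\Lambda).
\end{equation}
Set
$$D(t,\xi)=c_0\tr_{(\Pi\nu)^\perp}\nabla^2u(y)-\psi(y,u(y),\nabla u(y)).$$
We have $\psi(y,u(y),\nabla u(y))\ge\psi(x,u(x),\Pi^{-1}\nabla u(y))-Ct$. Jensen's inequality and \eqref{w1}--\eqref{w3} therefore yield
\begin{equation}\label{w4}
Z\big[c_0\tr_{\nu^\perp}\nabla^2w-\psi(x,u,\nabla w)\big]\ge Z\int D\,d\mu-C(1+\Lambda).
\end{equation}

\emph{A lower bound for $D$.} By Proposition \ref{end}(3), $D\ge c_1^2/\Delta u(y)>0$ for a uniform $c_1>0$. Hence
$$D\ge2c_1s-s^2\Delta u(y)\quad\text{for every }s>0.$$
By Proposition \ref{basic}(2), there is a uniform $\epsilon_1>0$ such that $|\xi-\nu|\le\epsilon_1$ implies
$$\nabla^2u(\Pi\nu,\Pi\nu)\le\nabla^2u(\Pi\xi,\Pi\xi)+\tfrac12\Delta u\quad\text{at }y.$$
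For such $\xi$, put $f(t)=u(\exp_x(t\xi))$, so that $f''(t)=\nabla^2u(\Pi\xi,\Pi\xi)$. Since $\Delta u(y)=\nabla^2u(\Pi\nu,\Pi\nu)+(D+\psi)/c_0$, we get $\Delta u(y)\le2f''(t)+C(D+1)$. Consequently there is a uniform $s_0>0$ such that
$$D(t,\xi)\ge\tfrac12c_1s-s^2f''(t)\qquad\text{for }0<s\le s_0,\ |\xi-\nu|\le\epsilon_1.$$
Take $s=Kt$, where $K$ is a constant with $Kr\le s_0$. As $|\int\eta f''|=|\int\eta'f'|\le C$, we find
$$\int_0^r\frac{\eta(t)}{t^2}D(t,\xi)\,dt\ge\tfrac12c_1K\Lambda-CK^2\qquad\text{for }|\xi-\nu|\le\epsilon_1.$$
For the other directions we use $D>0$. Thus the right side of \eqref{w4} is at least
$$(cK-C)\Lambda-CK^2-C.$$
First fix $K$ with $cK-C\ge1$. Then, for $r\le s_0/K$, choose $\eta$ with $\Lambda\ge CK^2+C+1$. This gives \eqref{strict} with $c_r=1/Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2-0}]
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\nabla^2u$. By Proposition \ref{basic}(2) it suffices to bound $\lambda_1$. For a constant $\delta\in(0,\delta_0]$ chosen in Step 1, call a point \emph{degenerate} if $\tau=k/n$ and $|\lambda_i|\le\delta\lambda_1$ there for all $i\ge2$.

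\textbf{Step 1}: We construct a continuous function $\Phi$ on $\ol M$, with $|\Phi|\le C$, which at each $x_0\in M$ is touched from below by a local $C^2$ function $\phi$ such that, at $x_0$,
\begin{equation}\label{phi}
\begin{gathered}
|\nabla\phi|\le C,\qquad L\phi\ge-C\cT,\\
L\phi\ge c\cT\quad\text{if $x_0$ is degenerate and }\lambda_1\ge C.
\end{gathered}
\end{equation}

If the triple is not critical, take $\Phi=\phi=\ul u-u$ and $\delta=\delta_0$. Since $\nabla^2\ul u-\epsilon g\in\cC$, we have $L\phi\ge\epsilon\cT-C$. At degenerate points $\cT\ge c\lambda_1$ by Proposition \ref{end}(4), so \eqref{phi} holds.

If the triple is critical, let $v$ be as in Lemma \ref{barrier} and put $m_0=Nd_0^2/4$. Fix $r<d_0/2$ so small that $v\le m_0/3$ on $\{d\le2r\}$ and that the function $w$ of Lemma \ref{average} satisfies $|w-u|\le m_0/3$. Define
$$\Phi=\begin{cases}
m_0-v,&d\le2r,\\
\max\{m_0-v,\ w-u\},&2r\le d\le d_0,\\
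w-u,&d\ge d_0.
\end{cases}$$
We have $m_0-v>w-u$ on $\{d=2r\}$ and $m_0-v<w-u$ on $\{d=d_0\}$. So $\Phi$ is continuous, and at each point one of the two functions touches it from below. The function $m_0-v$ satisfies \eqref{phi} by Lemma \ref{barrier}. For $w-u$, convexity gives
$$L(w-u)\ge Q^{ij}w_{ij}-\psi(x,u,\nabla w)\ge-C\cT.$$
At a degenerate point, Proposition \ref{end}(4) and \eqref{strict} show that $\cT\le C$ and that the middle expression is at least $c_r-CC_r\delta$. We fix $\delta$ small, and \eqref{phi} follows.

\textbf{Step 2}: Consider
$$\log\lambda_1+\frac a2|\nabla u|^2+b\Phi,\qquad a=\frac1{8(1+\sup|\nabla u|^2)},$$
where $b\ge1$ will be fixed in Step 4. The constants $c,C$ below do not depend on $b$. We may assume that the maximum is attained at $x_0\in M$ and that $\lambda_1(x_0)$ is large. Choose an orthonormal frame which diagonalizes $\nabla^2u(x_0)$ and is parallel along geodesics from $x_0$. Then $\log u_{11}+\frac a2|\nabla u|^2+b\phi$ has a local maximum at $x_0$. With $\beta_i=u_{11i}/\lambda_1$, we get $\beta_i=-au_i\lambda_i-b\phi_i$, and so
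\begin{equation}\label{beta}
\beta_i^2\le\frac a4\lambda_i^2+Cb^2.
\end{equation}
Put $E=-Q^{ij,rs}u_{ij1}u_{rs1}\ge0$. The Ricci identities give $u_{1i1}=u_{11i}+O(1)$ and $u_{11ii}=u_{ii11}+O(\lambda_1)$. Differentiating the equation twice, and using \eqref{once}, we find
$$Lu_{11}\ge E+\psi_{p_1p_1}\lambda_1^2-C\lambda_1\cT,\qquad
\tfrac12L|\nabla u|^2\ge\sum_iq_i\lambda_i^2-C\cT.$$
Therefore, at $x_0$,
\begin{equation}\label{key}
0\ge\frac E{\lambda_1}-\sum_iq_i\beta_i^2+\psi_{p_1p_1}\lambda_1+a\sum_iq_i\lambda_i^2+bL\phi-C\cT.
\end{equation}

\textbf{Step 3}: Suppose that $x_0$ is not degenerate. Proposition \ref{elliptic}(1) gives $\sum q_i\lambda_i^2\ge\theta\delta^2\lambda_1^2\cT$. By \eqref{phi}--\eqref{key},
$$0\ge\Big(\frac{3a}4\theta\delta^2\lambda_1^2-C\lambda_1-Cb^2\Big)\cT,$$
which bounds $\lambda_1(x_0)$ in terms of $b$.

\textbf{Step 4}: Suppose that $x_0$ is degenerate. Then $0<\lambda_1-\lambda_i\le\frac54\lambda_1$ for $i\ge2$, and Proposition \ref{basic}(3) gives
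$$\frac E{\lambda_1}\ge\frac85\sum_{i\ge2}(q_i-q_1)\frac{u_{1i1}^2}{\lambda_1^2}\ge\sum_{i\ge2}(q_i-q_1)\beta_i^2-C\cT.$$
Together with \eqref{beta}, this implies
$$\frac E{\lambda_1}-\sum_iq_i\beta_i^2\ge-\frac a4\sum_iq_i\lambda_i^2-Cb^2q_1-C\cT.$$
Also $\psi_{p_1p_1}\lambda_1\ge-C\cT$. In the critical case this holds by convexity, and otherwise because $\cT\ge c\lambda_1$. Now \eqref{phi} and \eqref{key} give
$$0\ge q_1\Big(\frac{3a}4\lambda_1^2-Cb^2\Big)+(cb-C)\cT.$$
Fix $b$ with $cb\ge C$. Since $q_1>0$, we obtain a bound for $\lambda_1(x_0)$.
\end{proof}

We turn to the boundary. Near $x_0\in\partial M$, choose an orthonormal frame with $e_n=\nabla d$, and let $\rho=\operatorname{dist}(x_0,\cdot)$. We may assume that $d_0$ is so small that the frame and $\rho^2$ are smooth on the closure of $\Omega=M\cap\{\rho<d_0\}$. Greek indices run from $1$ to $n-1$.

\begin{lemma}\label{onesided}
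Let $W=\langle X,\nabla u\rangle+\zeta$, where the vector field $X$ and the function $\zeta$ are bounded by $C$ in $C^2(\ol\Omega)$. If $W\le0$ on $\partial M\cap\ol\Omega$ and $W(x_0)=0$, then $\nabla_nW(x_0)\le C$.
\end{lemma}

\begin{proof}
By \eqref{once}, $|LW|\le C(\cT+\sum q_i|\lambda_i|)$. The same bound holds for the functions $W_\alpha=e_\alpha(u-\varphi)$, which vanish on $\partial M$. Since $\nabla_iW_\alpha=u_{i\alpha}+O(1)$, the function $\Psi=\sum_\alpha W_\alpha^2$ satisfies
$$L(W+\Psi)\ge\sum_\alpha Q^{ij}u_{i\alpha}u_{j\alpha}-C\Big(\cT+\sum_iq_i|\lambda_i|\Big).$$
At a given point, let $\xi_1,\dots,\xi_n$ be orthonormal eigenvectors of $\nabla^2u$, and choose $j$ maximizing $\langle\xi_j,e_n\rangle^2$. The first sum on the right equals
$$\sum_iq_i\lambda_i^2\big(1-\langle\xi_i,e_n\rangle^2\big)\ge\frac12\sum_{i\ne j}q_i\lambda_i^2.$$
From $\sum q_i\lambda_i=\psi$ we get $\sum q_i|\lambda_i|\le\psi+2\sum_{i\ne j}q_i|\lambda_i|$. Young's inequality then gives $L(W+\Psi)\ge-C\cT$.

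By Lemma \ref{barrier}, for $A_1\gg A_2\gg1$ the function $V=A_1v+A_2\rho^2-W-\Psi$ satisfies $LV\le0$ in $\Omega$ and $V\ge0$ on $\partial\Omega$. Hence $V\ge0$ in $\Omega$. As $V(x_0)=0$ and $\nabla\Psi(x_0)=0$, we conclude that $\nabla_nW(x_0)\le A_1\nabla_nv(x_0)\le C$.
\end{proof}

\begin{theorem}\label{C2-1}
We have $\sup_{\partial M}|\nabla^2u|\le C$.
\end{theorem}

\begin{proof}
\textbf{Case 1}: Tangential derivatives. Differentiating $u=\varphi$ twice along $\partial M$ gives $|u_{\alpha\beta}|\le C$. It also gives
$$\tr_{e_n^\perp}\nabla^2u=\Delta_{\partial M}\varphi-Hu_n,$$
where $H=\sum_\alpha\langle\nabla_{e_\alpha}e_\alpha,e_n\rangle$. The same identity holds for $\ul u$.

\textbf{Case 2}: Mixed derivatives. Lemma \ref{onesided} with $W=\pm e_\alpha(u-\varphi)$ gives $|u_{\alpha n}|\le C$.

\textbf{Case 3}: The double normal derivative. On $\partial M$ we now have $\nabla^2u=A+u_{nn}e_n\otimes e_n$ with $|A|\le C$. Since $\Delta u>0$, only an upper bound for $u_{nn}$ is needed. If $\tau>k/n$, then $e_n\otimes e_n\in\cC$, so $\psi=Q(\nabla^2u)\ge cu_{nn}$ when $u_{nn}$ is large. This gives the bound.

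Let $\tau=k/n$. Put $\iota=1$ if the triple is critical, and $\iota=0$ otherwise. For $x\in\partial M$ and $s\in\mathbb R$, define
$$B(x,s)=c_0(\Delta_{\partial M}\varphi-Hs)-\iota\,\psi(x,\varphi,\nabla_{\partial M}\varphi+se_n).$$
This function is concave in $s$ by \eqref{H}, and
\begin{equation}\label{Bu}
B(x,u_n)=c_0\tr_{e_n^\perp}\nabla^2u-\iota\,Q(\nabla^2u).
\end{equation}
By Proposition \ref{end}(3) and the subsolution inequality, $B(x,\ul u_n)\ge c_2>0$ on $\partial M$. We claim that
\begin{equation}\label{m}
m:=\min_{\partial M}B(x,u_n(x))\ge c>0.
\end{equation}

Let the minimum be attained at $x_0$, and put $s_0=u_n(x_0)$. We may assume $m<c_2/2$. By concavity,
$$-B_s(x_0,s_0)\big(s_0-\ul u_n(x_0)\big)\ge c_2-m\ge c_2/2.$$
Since $0\le s_0-\ul u_n(x_0)\le C$, it follows that $-B_s(x_0,s_0)\ge c$. Extend $B(\cdot,s_0)$ and $B_s(\cdot,s_0)$ to be constant along normal geodesics, and set
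$$W=m-B(x,s_0)-B_s(x,s_0)(u_n-s_0).$$
On $\partial M$, concavity gives $W\le m-B(x,u_n)\le0$, and $W(x_0)=0$. Lemma \ref{onesided} yields $u_{nn}(x_0)\le C$. Thus $\nabla^2u(x_0)$ lies in a fixed compact subset of $\cC$. Now \eqref{m} follows from \eqref{Bu} and Proposition \ref{end}(3).

At any boundary point where $u_{nn}$ is large, Proposition \ref{end}(2) and \eqref{m} give
$$G(\nabla^2u)\ge\iota\psi+c-C/u_{nn}.$$
In the critical case $G(\nabla^2u)=\psi$, so $u_{nn}\le C$. Otherwise $\psi^{k-l}=GS\ge cu_{nn}^{k-l-1}$ with $k-l\ge2$, and again $u_{nn}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Combine Theorems \ref{C2-0} and \ref{C2-1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a constant $\psi^0\in(0,1)$ with $\psi^0<\min Q(\nabla^2\ul u)$, and put $\psi^t=t\psi+(1-t)\psi^0$ for $0\le t\le1$. Each $\psi^t$ satisfies \eqref{H} and \eqref{growth}, and has $\ul u$ as a subsolution. By \eqref{C0} and Theorems \ref{C1} and \ref{main-1}, the admissible $C^{4,\alpha}$ solutions $u\ge\ul u$ of the corresponding problems are bounded in $C^2$, uniformly in $t$. They also satisfy $Q(\nabla^2u)>\epsilon$ for a fixed $\epsilon>0$. The Evans-Krylov estimates up to the boundary and Schauder theory \cite[Chapter 17]{GT} show that they are smooth and that $\|u\|_{C^{4,\alpha}}<R$ for a fixed $R$.

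To solve the problem for $t=0$, approximate $\ul u$ in $C^2$ by a smooth admissible $\hat u$ with boundary values $\varphi$ and $Q(\nabla^2\hat u)>\psi^0$. The continuity method applies to the right-hand sides $(1-s)Q(\nabla^2\hat u)+s\psi^0$, with $\hat u$ as subsolution. It gives a solution $u^0$. By comparison, $u^0$ is unique and $u^0\ge\ul u$. The linearized operator at $u^0$ is invertible.

Let $\mathcal O$ be the set of admissible $u\in C^{4,\alpha}(\ol M)$ with boundary values $\varphi$ such that
$$u>\ul u\text{ in }M,\quad u_n>\ul u_n\text{ on }\partial M,\quad Q(\nabla^2u)>\epsilon,\quad\|u\|_{C^{4,\alpha}}<R.$$
It is bounded and relatively open, and $Q$ is uniformly elliptic on its closure. By the strong maximum principle and Hopf's lemma, a solution $u\ge\ul u$ for $\psi^t$ either lies in $\mathcal O$ or equals $\ul u$. No sign of $\psi_z$ is needed here, because the minimum of $u-\ul u$ is zero. The second alternative forces $t=1$, and then we already have a solution. Otherwise no solution lies on $\partial\mathcal O$. The degree of $Q(\nabla^2u)-\psi^t(x,u,\nabla u)$ on $\mathcal O$, as defined by Li \cite{Li}, is then independent of $t$. It equals $\pm1$ at $t=0$, so there is a solution for $t=1$.

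If $\psi_z\ge0$, the difference of two admissible solutions satisfies a linear elliptic equation with nonpositive zeroth order coefficient. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We construct a subsolution. Call $w$ \emph{good} if it is admissible and $Q(\nabla^2w)>C_0|\nabla w|$. Since $\nu\otimes\nu\in\cC$, the function $e^{Kf}$ is good for large $K$ on any compact set where $\nabla f\ne0$. There is a smooth $f$ without critical points on $\ol M$: take a Morse function on the closed extension, and move its critical points out of $\ol M$ by a diffeomorphism. (Morse functions were used for this purpose by Yuan \cite{Yu}.)

Thus $w_1=e^{-Kd}-1$ is good on a collar $\{d\le d_1\}$, and $w_2=\epsilon(e^{Kf}-1-\max e^{Kf})$ is good on $\ol M$. We have $w_2<w_1$ on $\partial M$, and $w_2>w_1$ on $\{d=d_1\}$ if $\epsilon$ is small. A regularized maximum of good functions is good, because $Q$ is concave and monotone. So we obtain a smooth good $w$ on $\ol M$ with $w=0$ on $\partial M$, and hence $w\le0$. For large $t$, the function $\ul u=\varphi+tw$ is admissible, $\ul u\le\max\varphi$, and $Q(\nabla^2\ul u)\ge C_0(1+|\nabla\ul u|)$. Theorem \ref{main} applies.
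\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{sharp-1}]
Choose $p_0$ and normal coordinates $x=(x_1,x')$ centered at $x_0$ so that $\psi_{p_1p_1}(x_0,z_0,p_0)<0$. Define $b>0$ by $(n-1)c_0b=\psi(x_0,z_0,p_0)$. In this proof subscripts denote partial derivatives, and $D'$, $\Delta'$ act in $x'$.

\textbf{Step 1}: The partial Legendre transform. Let $v$ be a function of $Y=(y,x')$, and put $\omega=v_{yy}$ and $\xi=(1,-D'v_y)$. Where $\omega>0$, the formulas
\begin{equation}\label{leg}
x=(v_y,x'),\qquad u=z_0+p_0\cdot x+yv_y-v
\end{equation}
locally define a function $u(x)$, with
$$Du=p_0+(y,-D'v),\qquad D^2u=\omega^{-1}\xi\otimes\xi-(D')^2v.$$
By Proposition \ref{end}(1), the function $\mathcal G(\omega,\xi,A)=\omega^{-1}G(\xi\otimes\xi+\omega A)$ extends smoothly across $\omega=0$, and $\mathcal G(0,\xi,A)=c_0\tr_{\xi^\perp}A$. By \eqref{Gaxial},
$$\kappa:=-\partial_\omega\mathcal G(0,e_1,bP_{e_1})>0.$$
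Let $J=(g_{ij})^{-1/2}$ and let $\Gamma^m=(\Gamma^m_{ij})$ be the Christoffel symbols. The equation for $u$ becomes
$$\mathcal F[v]:=\mathcal G\big(\omega,J\xi,-J((D')^2v+\Gamma^mu_m)J\big)-\psi(x,u,Du)=0,$$
where $x$, $u$ and $Du$ are expressed through $v$ as above. The operator $\mathcal F$ is a smooth function of $(Y,v,Dv,D^2v)$ near the $2$-jet of $-\frac b2|x'|^2$ at $0$. It vanishes at this jet, and the principal part of its linearization there is $-L_0$, where
$$L_0=\kappa\,\partial_y^2+c_0\Delta'.$$
So the transformed equation remains elliptic where $\omega=0$.

\textbf{Step 2}: A solution with $\omega$ vanishing at one point. Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ in $Y$ which are affine in $y$. Consider
$$v^0=-\frac b2|x'|^2+\epsilon\Big(\frac{y^4}{12}+\frac{y^2|x'|^2}2\Big)+V_3+V_4,\qquad V_j\in\mathcal P_j,$$
so that $v^0_{yy}=\epsilon|Y|^2$. The operator $L_0$ maps $\mathcal P_j$ onto $\mathcal P_{j-2}$, and adding $V_j$ changes $\mathcal F$ by $-L_0V_j+O(|Y|^{j-1})$. We can therefore choose $V_3$, and then $V_4$, so that $\mathcal F[v^0]=\mu y^2+O(|Y|^3)$ for some constant $\mu$. On the axis $x'=0$ we have
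$$x=O(y^3),\quad u=z_0+O(y^3),\quad Du=p_0+ye_1,\quad\xi=e_1,$$
and $\Delta'v^0-(n-1)\epsilon y^2$ is affine in $y$. Hence
$$\mu=-\big(\kappa+(n-1)c_0\big)\epsilon-\tfrac12\psi_{p_1p_1}(x_0,z_0,p_0).$$
Nonconvexity allows us to choose $\epsilon>0$ with $\mu=0$.

We look for an exact solution $v=v^0+r^4\zeta(Y/r)$. Let $\mathcal X$ be the space of functions in $C^{4,1/2}(\ol B_1)$ with zero $3$-jet at $0$, and $\mathcal Y$ the space of functions in $C^{2,1/2}(\ol B_1)$ with zero $1$-jet at $0$. The map
$$\zeta\longmapsto r^{-2}\mathcal F[v^0+r^4\zeta(\cdot/r)](r\,\cdot)$$
sends the unit ball of $\mathcal X$ into $\mathcal Y$. Because $\mathcal F[v^0]=O(|Y|^3)$, it converges in $C^1$ to $-L_0$ as $r\to0$. The operator $L_0:\mathcal X\to\mathcal Y$ has a bounded right inverse: solve the Dirichlet problem and subtract the cubic Taylor polynomial, which lies in the kernel of $L_0$. The contraction principle gives a zero $\zeta$ for small $r$, with $\|\zeta\|_{\mathcal X}\to0$ as $r\to0$. We fix a small $r$. Then $\mathcal F[v]=0$ near $0$, the function $v$ is smooth by Schauder theory, and
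$$\frac\epsilon2|Y|^2\le\omega\le2\epsilon|Y|^2.$$

The map $Y\mapsto x$ is thus a homeomorphism near $0$, and a diffeomorphism away from $0$. The function $u$ in \eqref{leg} is $C^1$ near $0$. In a punctured neighborhood it is a smooth solution, admissible by Proposition \ref{end}(1). Moreover $u_{11}=1/\omega\to\infty$ at $0$. Let $B=\{|x|<\varrho\}$ with $\varrho$ small, and put $\varphi=u|_{\partial B}$.

\textbf{Step 3}: A subsolution. Let $\chi(Y)$ be a cutoff function, equal to $1$ near $0$ and supported in the preimage of $B$. For small $s>0$, the function $v^s=v+s\chi y^2$ has $v^s_{yy}>0$ everywhere and $|\mathcal F[v^s]|\le C_\varrho s$. Its transform $u^s$ is smooth and admissible on $\ol B$, and equals $u$ near $\partial B$. For small $s$, its $C^1$ norm is bounded independently of $\varrho$. Put $\ul u=u^s+|x|^2-\varrho^2$. Since $\nabla^2|x|^2\ge g$,
$$Q(\nabla^2\ul u)\ge Q(\nabla^2u^s)+Q(I)\ge\psi(x,\ul u,\nabla\ul u)+Q(I)-C\varrho-C_\varrho s.$$
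So $\ul u$ is a subsolution if first $\varrho$, and then $s$, is small.

\textbf{Step 4}: Nonexistence. Suppose that $\hat u\in C^2(B)\cap C^0(\ol B)$ is an admissible solution with boundary values $\varphi$. As $u\notin C^2(B)$, the difference $\hat u-u$ has a positive maximum or a negative minimum. Since $\psi_z\ge0$, the strong maximum principle in $B\setminus\{0\}$ shows that this extremum is attained at $0$. A minimum there is impossible, because $u\in C^1$ and $u_{11}\to+\infty$. Hence it is a maximum, with $\hat u(0)>z_0$ and $D\hat u(0)=p_0$.

On the hypersurface $y=0$ we have $x_1=O(|x'|^2)$ and
$$u=z_0+p_0\cdot x+\tfrac b2|x'|^2+O(|x'|^3).$$
It follows that $(D')^2\hat u(0)\le bI$. By Proposition \ref{end}(3),
$$Q(\nabla^2\hat u(0))<(n-1)c_0b=\psi(x_0,z_0,p_0)\le\psi(x_0,\hat u(0),p_0).$$
This contradicts the equation for $\hat u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-2}]
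We first find an admissible function which is homogeneous of degree $\alpha$ and changes sign. Let $r=|x|$ and $\phi=r+\beta x_n$, with $0<\beta<1$. Then $r|D\phi|^2\le2\phi$, and
$$D^2\phi^\alpha=\frac{\alpha\phi^{\alpha-1}}{r}A,\qquad A=P_{x/r}-(1-\alpha)\frac r\phi D\phi\otimes D\phi.$$
Since $A\le I$ and $\tr A\ge n-3+2\alpha$, we have $T(A)\ge(\tau(n-3+2\alpha)-1)I$. As $\phi\le2r$, this gives $T(D^2\phi^\alpha)\ge cr^{\alpha-2}I$ with $c>0$ independent of $\beta$. Hence there is $\epsilon\in(0,1)$, independent of $\beta$, such that
$$u=\phi^\alpha-\epsilon r^\alpha$$
satisfies $T(D^2u)>0$ away from $0$. Fix $\beta$ with $(1-\beta)^\alpha<\epsilon$. Then $u(e_n)>0>u(-e_n)$. The formula for $Du$ shows that a critical point $x\ne0$ must lie on the $x_n$-axis. There $x\cdot Du=\alpha u\ne0$, so no such point exists. Consequently
$$|Du|\ge cr^{\alpha-1},\qquad cr^{\alpha-2}\le f:=Q(D^2u)\le Cr^{\alpha-2}.$$

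Let $\chi\ge0$ be a smooth convex function with bounded derivative, such that $\chi=0$ on $(-\infty,\frac12]$ and $\chi(1)=1$. Let $\zeta\in C_c^\infty(B_{1/2})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $0$. Put $\vartheta(z)=1+\tanh z$ and $\epsilon_0=\frac14\inf_{B\setminus\{0\}}f$, and define
\begin{align*}
\Theta(x,p)&=\big(f-\epsilon_0\vartheta(u)\big)\Big[1-\zeta+\zeta\,\chi\Big(\frac{p\cdot Du}{|Du|^2}\Big)\Big],\\
\psi(x,z,p)&=\vartheta(z-u(x))\,\Theta(x,p)+\epsilon_0\vartheta(z).
\end{align*}
For bounded $p$, the function $\Theta$ vanishes when $x$ is near $0$. Thus $\psi$ is smooth on $\ol B\times\mathbb R\times\mathbb R^n$. It is positive and convex in $p$, it has $\psi_z>0$, and $\psi(x,u,Du)=f$ for $x\ne0$. Since $\chi(s)\le C\min\{|s|,|s|^\gamma\}$ and $(1-\alpha)\gamma=2-\alpha$,
\begin{equation}\label{Theta}
\Theta\le C+C\min\{|p|/r,\ |p|^\gamma\}.
\end{equation}
This gives the stated growth. Let $\varphi=u|_{\partial B}$.

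For large $K$, the function $\ul u=(1-\zeta)u+K(r^2-1)$ satisfies $D^2\ul u\ge KI$ and $|D\ul u|\le CKr$. For $r\ge\frac12$ we have $\psi\le C$. For $r\le\frac12$, \eqref{Theta} gives
$$\psi(x,\ul u,D\ul u)\le CK\vartheta(C-3K/4)+C\le C.$$
These bounds are independent of $K$, while $Q(D^2\ul u)\ge KQ(I)$. So $\ul u$ is a subsolution for large $K$.

Finally, suppose that $\hat u\in C^2(B)\cap C^0(\ol B)$ is an admissible solution with boundary values $\varphi$. Then $\hat u-u$ has a positive maximum or a negative minimum in $B$. It cannot be attained at $x\ne0$, by ellipticity and $\psi_z>0$. It cannot be attained at $0$, because $u(\pm te_n)=t^\alpha u(\pm e_n)$ for $t>0$, with $\alpha<1$ and $u(e_n)>0>u(-e_n)$. This contradiction completes the proof.
\end{proof}

\end{document}
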